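\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ad}{\mathcal A}
\newcommand{\Osc}{\mathsf{Osc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The symbols in a bump theorem]{A Coifman--Rochberg--Weiss theorem
for two weight bump conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T^m_b$ be the iterated commutator of a non-degenerate
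Calder\'on--Zygmund operator $T$ with a real function $b$. We determine
exactly the symbols $b$ for which the norm of $T^m_b:L^p(v)\to L^p(u)$ is
controlled by a prescribed Orlicz bump condition on $(u,v)$, and we compute
the best constant up to equivalence. The result holds for all $1<p<\infty$,
all $m$, and all Young functions of logarithmic type. The answer is a new
subspace of $BMO$ that does not depend on $T$. It follows that the exponential
oscillation classes used by Cruz-Uribe, Moen and Tran are necessary, for each
individual symbol, up to the endpoint. At the endpoint no Orlicz oscillation
class gives the answer: for $0<\ep<1$ the critical bumps suffice for
$(\log^+\frac1{|x|})^\ep$ and fail for $(\log^+|x|)^\ep$. We also characterize
the symbols in P\'erez's Fefferman--Stein inequality for commutators.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Let $T$ be a Calder\'on--Zygmund operator (CZO) on $\R^n$ and let $b$ be a
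locally integrable function, which will always be real valued. The iterated
commutators with symbol $b$ are given by $T^0_b=T$ and
$$T^m_bf=b\,T^{m-1}_bf-T^{m-1}_b(bf),\qquad m\in\N.$$
The theorem of Coifman, Rochberg and Weiss \cite{CRW} identifies the symbols
for which these operators are bounded on $L^p$. The condition
$$\|b\|_{BMO}=\sup_Q\fint_Q|b-b_Q|<\infty,\qquad b_Q=\fint_Qb,$$
is sufficient, and it is necessary if $T$ is non-degenerate (see \cite{Hy} for
this generality and Section~\ref{section:prelim} for the definitions). Our aim
is to identify in the same way the symbols for which $T^m_b$ maps $L^p(v)$ to
$L^p(u)$ under a prescribed bump condition on the weights.

Bump conditions are stated in terms of Orlicz averages. For a Young function
$\Phi$, with associate function $\bar\Phi$, let
$$\|f\|_{\Phi,Q}=\inf\Big\{\lambda>0:\fint_Q\Phi(|f|/\lambda)\le1\Big\},
\qquad M_\Phi f(x)=\sup_{Q\ni x}\|f\|_{\Phi,Q}.$$
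We write $\Phi\in B_p$ if $\int_1^\infty\Phi(t)t^{-p-1}\,dt<\infty$. For
weights $u,v$, positive and finite almost everywhere, put
$$[u,v]_{Y,X}=\sup_Q\|u^{\frac1p}\|_{Y,Q}\|v^{-\frac1p}\|_{X,Q}.$$
The bump theorem says that
$\|T\|_{L^p(v)\to L^p(u)}\lesssim[u,v]_{Y,X}$ if $\bar X\in B_p$ and
$\bar Y\in B_{p'}$. It was conjectured by Cruz-Uribe and P\'erez \cite{CP} and
proved by Lerner \cite{Le}; see also \cite{NRTV} for $p=2$. Its separated
form, in which one weight is bumped at a time, was proved for logarithmic
bumps in \cite{CRV}. For Orlicz bumps in $L^2$ see the recent work of
Zhou~\cite{Z}.

Commutators need larger bumps. For $\ep>0$ let
\begin{equation}\label{eqn:logs}
X_\ep(t)=t^{p'}\log(e+t)^{(\ep m+1)p'-1},\qquad
Y_\ep(t)=t^{p}\log(e+t)^{(\ep m+1)p-1}.
\end{equation}
If $b\in BMO$, then $[u,v]_{Y_\ep,X_\ep}$ controls $T^m_b$ for every $\ep>1$.
This is due to Cruz-Uribe and Moen \cite{CM} for $m=1$, and to Lerner, Ombrosi
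and Rivera-R\'ios \cite{LOR3} in general. Cruz-Uribe, Moen and Tran \cite{CMT}
discovered that better symbols need smaller bumps. They worked with P\'erez's
classes $\Osc(\Phi)$ \cite{P2}, defined by $\sup_Q\|b-b_Q\|_{\Phi,Q}<\infty$.
For instance, if $b\in\Osc(\exp L^r)$, which is the case
$\Phi(t)=\exp(t^r)-1$, then any $\ep>1/r$ will do. Commutators with several
symbols are treated in \cite{MMW}.

Much less is known in the other direction. An example of P\'erez \cite{P3}
shows that $\ep=1$ fails for some $b\in BMO$. In \cite{LOR3} a condition on
the weights is derived from boundedness for \emph{all} $b\in BMO$. For a fixed
triple $(u,v,b)$, necessary conditions on single cubes are given in
\cite{CMT,IPT}. None of these results says which bumps a given symbol needs,
or whether the classes $\Osc(\Phi)$ are the right ones.

\medskip

We answer both questions. Say that a Young function $X$ is \emph{of
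logarithmic type and order $r$} if
$$X(t)\eqsim t^rL(t)\quad\text{and}\quad L(2t^2)\lesssim L(t)
\qquad\text{for }t\ge1,$$
where $L\ge1$ is nondecreasing. This includes the log bumps, the log-log bumps
and all their iterates. If $X$ has order $p'$, let $\Oc^m_p(X)$ be the class
of functions $b$ for which
\begin{equation}\label{eqn:class}
\|b\|_{\Oc^m_p(X)}=\sup_{I,E}\left(\frac1{|E|}\int_{\R^n}
\dist(b(x),I)^{mp}\,M_{\bar X}\one_E(x)^p\,dx\right)^{\frac1{mp}}<\infty.
\end{equation}
Here $I\subset\R$ is a compact interval and $E\subset b^{-1}(I)$ is a bounded
set of positive measure. A condition of type $\Osc(\Phi)$ fixes a cube and
examines $b$ on its small subsets. In contrast, \eqref{eqn:class} fixes a set
and adds up the deviation of $b$ over all the scales that surround it.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $m\in\N$, and let $T$ be a non-degenerate CZO. Let $X$ and
$Y$ be of logarithmic type and orders $p'$ and $p$, with $\bar X\in B_p$ and
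$\bar Y\in B_{p'}$. There is a constant $\mathsf N$ such that
\begin{equation}\label{eqn:bump}
\|T^m_bf\|_{L^p(u)}\le\mathsf N\,[u,v]_{Y,X}\,\|f\|_{L^p(v)}
\quad\text{for all $u$, $v$ and $f$}
\end{equation}
if and only if $b\in\Oc^m_p(X)\cap\Oc^m_{p'}(Y)$. The least such constant
satisfies
$$\mathsf N\eqsim\|b\|^m_{\Oc^m_p(X)}+\|b\|^m_{\Oc^m_{p'}(Y)}.$$
If instead $\bar X\notin B_p$ or $\bar Y\notin B_{p'}$, then \eqref{eqn:bump}
holds only for constant $b$.
\end{theorem}

In particular, \eqref{eqn:bump} for one Riesz transform implies
\eqref{eqn:bump} for every CZO, because the upper bound does not use
non-degeneracy. That bound also holds in the two term form of \cite{CMT,LOR3}.

\begin{theorem}\label{thm:suff}
Let $T$ be any CZO, and let $X,Y$ be as in Theorem~\ref{thm:main}, with
$\bar X\in B_p$ and $\bar Y\in B_{p'}$. Let $A,D$ be arbitrary Young functions
with $\bar A\in B_{p'}$ and $\bar D\in B_p$. If
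$b\in\Oc^m_p(X)\cap\Oc^m_{p'}(Y)$, then for $f\in L^\infty_c$,
$$\|T^m_bf\|_{L^p(u)}\lesssim\Big(\|b\|^m_{\Oc^m_p(X)}[u,v]_{A,X}
+\|b\|^m_{\Oc^m_{p'}(Y)}[u,v]_{Y,D}\Big)\|f\|_{L^p(v)}.$$
\end{theorem}

If $A\lesssim Y$ and $D\lesssim X$, the same symbols are therefore exactly
those for which $[u,v]_{A,X}+[u,v]_{Y,D}$ controls $T^m_b$. For fully
separated bumps, that is, for $A(t)=t^p$ and $D(t)=t^{p'}$, our condition
remains necessary, but we do not claim that it is sufficient.

To compare the new classes with the old ones, define for $0<t\le\frac12$
$$\omega_b(t)=\inf\big\{\lambda\ge0:|\{x\in Q:|b(x)-b_Q|>\lambda\}|\le t|Q|
\text{ for all cubes }Q\big\}.$$

\begin{theorem}\label{thm:compare}
Let $X(t)\eqsim t^{p'}L(t)$ be of logarithmic type with $\bar X\in B_p$, and
put $\nu(t)=L(1/t)^{1-p}$. Then
$$\sup_{0<t\le\frac12}\omega_b(t)^{mp}\int_0^t\nu(s)\frac{ds}s
\lesssim\|b\|^{mp}_{\Oc^m_p(X)}
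\lesssim\|b\|_{BMO}^{mp}+\int_0^{\frac12}\omega_b(t)^{mp}\nu(t)\frac{dt}t.$$
\end{theorem}

In the remaining statements $T$ is non-degenerate. Let $\Ad_\ep$ be the set of
symbols that satisfy \eqref{eqn:bump} with the bumps \eqref{eqn:logs}.

\begin{corollary}\label{cor:log}
If $\ep>1$, then $\Ad_\ep=BMO$. If $0<\ep\le1$, then
$$\bigcup_{r>1/\ep}\Osc(\exp L^r)\subseteq\Ad_\ep\subseteq
\Osc(\exp L^{\frac1\ep}).$$
\end{corollary}

The last inclusion is the new one. It is a converse to
\cite[Corollary~1.4]{CMT}, and shows that the exponents found there are
optimal for each symbol separately. The first assertion explains why we
ignore larger Young functions such as power bumps: for them the answer is
$BMO$.

It was observed in \cite{CMT} that some unbounded symbols need no larger
logarithmic bumps than $T$ does. We can say exactly how far this goes.

\begin{corollary}\label{cor:same}
Inequality \eqref{eqn:bump} holds with $X(t)=t^{p'}\log(e+t)^{p'-1+\delta}$
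and $Y(t)=t^{p}\log(e+t)^{p-1+\delta}$ for every $\delta>0$ if and only if
$b\in\bigcap_{r>1}\Osc(\exp L^r)$. It holds for every pair $X,Y$ of
logarithmic type with $\bar X\in B_p$ and $\bar Y\in B_{p'}$ if and only if
$b\in L^\infty$.
\end{corollary}

At the endpoint the old and new classes are different. Recall from \cite{CR}
that $\phi\in BLO$ if
$\|\phi\|_{BLO}=\sup_Q(\phi_Q-\essinf_Q\phi)<\infty$. An example is
$\log^+\frac1{|x|}$.

\begin{theorem}\label{thm:roots}
Let $0<\ep<1$. If $\phi\in BLO$ and $\phi\ge0$, then $\phi^\ep\in\Ad_\ep$. On
the other hand,
$(\log^+|x|)^\ep\in\Osc(\exp L^{\frac1\ep})\setminus\Ad_\ep$. There is no
Young function $\Phi$ such that $\Ad_\ep=\Osc(\Phi)$.
\end{theorem}

Thus one may take $\delta=0$ in \cite[Corollary~1.4]{CMT} for roots of $BLO$
functions, but not for roots of $BMO$ functions.

\medskip

We come last to the lower bound. It only requires testing on characteristic
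functions.

\begin{theorem}\label{thm:nec}
Let $X$ be of logarithmic type and order $p'$. Suppose that
\begin{equation}\label{eqn:test}
\int_{\R^n}\frac{|T^m_b\one_E|^p}{(M_X\one_E)^p}\,dx\le\mathsf C^p|E|
\end{equation}
for every bounded set $E$ of positive measure on which $b$ is bounded. If
$\bar X\in B_p$, then $\|b\|^m_{\Oc^m_p(X)}\lesssim\mathsf C$. If
$\bar X\notin B_p$, then $b$ is constant.
\end{theorem}

The weight in \eqref{eqn:test}, with $E$ a cube, was used by P\'erez \cite{P1}
to show that $B_p$ is necessary for the maximal operator. We have to allow
arbitrary sets, and then the contributions of different parts of $E$ to
$T^m_b\one_E$ can cancel at every scale. We get around this by replacing $E$
with a random subset, obtained by running Mandelbrot's fractal percolation on
the Calder\'on--Zygmund cubes of $E$. The upper bound rests on a decomposition
of $f$ according to the values of both $f$ and $b$.

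Theorem~\ref{thm:nec} also determines the symbols in the Fefferman--Stein
inequality that P\'erez \cite{P3} proved for $b\in BMO$ and $Y=Y_\ep$,
$\ep>1$.

\begin{corollary}\label{cor:FS}
Let $Y$ be of logarithmic type and order $p$, with $\bar Y\in B_{p'}$. Then
$$\int_{\R^n}|T^m_bf|^pu\le C\int_{\R^n}|f|^pM_Y(u^{\frac1p})^p$$
holds for all $u$ and $f$, with a fixed constant $C$, if and only if
$b\in\Oc^m_{p'}(Y)$.
\end{corollary}

Section~\ref{section:prelim} collects the tools and states an embedding
theorem for sparse families, Theorem~\ref{thm:sparse}. In
Section~\ref{section:proof} we prove it and, taking Theorem~\ref{thm:nec} for
granted, deduce the main results. Section~\ref{section:roots} contains the
proof of Theorem~\ref{thm:roots}. Theorem~\ref{thm:nec} and
Corollary~\ref{cor:FS} are proved in Section~\ref{section:nec}.

\section{Preliminaries}\label{section:prelim}

Throughout we write $q=mp$. Cubes are half-open with sides parallel to the
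axes, and $M$ is the uncentered maximal operator over cubes. Implicit
constants may depend on $n,m,p,T$ and the Young functions, but not on $b$, the
weights, or any set. We use the John--Nirenberg inequality mostly in the form
$\fint_Q|b-b_Q|^r\lesssim_r\|b\|^r_{BMO}$.

\subsection{Calder\'on--Zygmund operators}

A CZO is a linear operator $T$, bounded on $L^2$, such that
$Tf(x)=\int K(x,y)f(y)\,dy$ for $f\in L^2_c$ and almost every $x$ outside the
support of $f$. The kernel satisfies $|K(x,y)|\lesssim|x-y|^{-n}$ and, for
some $\gamma>0$,
$$|K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|\lesssim
\frac{|h|^\gamma}{|x-y|^{n+\gamma}}$$
when $|x-y|>2|h|$. Following \cite{Hy,LOR3}, we call $T$
\emph{non-degenerate} if there is $c_0>0$ such that for all $y$ and $r>0$ some
$x$ with $|x-y|\ge r$ satisfies $|K(x,y)|\ge c_0r^{-n}$, and the same is true
for the kernel of the transpose $T^t$. The Hilbert transform, each Riesz
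transform and the Beurling transform are non-degenerate.

For a general $b$, the expression
$T^m_bf=\sum_{k}\binom mk(-1)^kb^{m-k}T(b^kf)$ makes sense if
$f\in L^\infty_c$ and $b$ is bounded on $\{f\ne0\}$. When a norm inequality is
a hypothesis, we assume it only for such $f$. If $f$ and $g$ are two such
functions, then
\begin{equation}\label{eqn:dual}
\int g\,T^m_bf=(-1)^m\int f\,(T^t)^m_bg.
\end{equation}
The next lemma is a form of \cite[Proposition~2.2]{Hy}.

\begin{lemma}\label{lem:nondeg}
Let $T$ be non-degenerate. There is $\Gamma>3$ such that every cube $Q$ has a
translate $\tilde Q\subset\Gamma Q\setminus3Q$ with the following property. If
$b$ is bounded on $F\subset Q$, then
$$|T^m_b\one_F(x)|\gtrsim\frac1{|Q|}\int_F|b(x)-b(y)|^m\,dy$$
for almost every $x\in\tilde Q$ such that $b(x)-b(y)$ does not change sign for
$y\in F$. In particular, if $I$ is a compact interval and
$F\subset Q\cap b^{-1}(I)$, then
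\begin{equation}\label{eqn:lower}
|T^m_b\one_F|\gtrsim\dist(b,I)^m\frac{|F|}{|Q|}\quad\text{a.e.\ on }\tilde Q.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_0$ be the center of $Q$ and let $r=\rho\,\ell(Q)$, with $\rho$ large.
Choose $x_0$ with $|x_0-y_0|\ge r$ and $|K(x_0,y_0)|\ge c_0r^{-n}$. The size
condition gives $|x_0-y_0|\lesssim r$. Let $\tilde Q$ be the translate of $Q$
centered at $x_0$. On $\tilde Q\times Q$ we have
$|K(x,y)-K(x_0,y_0)|\le C\rho^{-\gamma}r^{-n}\le\frac12|K(x_0,y_0)|$. Hence
$\operatorname{Re}(\zeta K)\gtrsim|Q|^{-1}$ there, for a constant $\zeta$ of
modulus one. Now use
$T^m_b\one_F(x)=\int_F(b(x)-b(y))^mK(x,y)\,dy$.
\end{proof}

\subsection{Orlicz spaces}

We refer to \cite[Chapter~5]{CMP} for the standard facts
$t\le\Phi^{-1}(t)\bar\Phi^{-1}(t)\le2t$ and
$\fint_Q|fg|\le2\|f\|_{\Phi,Q}\|g\|_{\bar\Phi,Q}$. By a theorem of P\'erez
\cite{P1}, $M_\Phi$ is bounded on $L^p$ when $\Phi\in B_p$. Directly from the
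definition,
\begin{equation}\label{eqn:Mchar}
M_\Phi\one_E=\frac1{\Phi^{-1}(1/M\one_E)}.
\end{equation}

From now on $X(t)\eqsim t^{p'}L(t)$ is of logarithmic type, and
$$\nu(\tau)=L(1/\tau)^{1-p},\qquad\psi(\tau)=\tau\nu(\tau)
\quad(0<\tau\le1),\qquad\psi(0)=0.$$
Iterating the hypothesis on $L$ shows that $L(at^r)\lesssim_{a,r}L(t)$ for
$a,r\ge1$, and that $L$ is bounded by a power of the logarithm. Since $\nu$ is
nondecreasing, we have
\begin{equation}\label{eqn:reg}
\nu(\tau^r/a)\eqsim_{a,r}\nu(\tau),\qquad
\psi(\tau/a)\le\psi(\tau)/a\qquad(a,r\ge1).
\end{equation}
It also follows that for $t\ge1$,
$$X^{-1}(t)\eqsim t^{\frac1{p'}}L(t)^{-\frac1{p'}},\qquad
\bar X^{-1}(t)\eqsim t^{\frac1p}L(t)^{\frac1{p'}},$$
and that $\bar X(t)\eqsim t^pL(t)^{1-p}$ for large $t$. Therefore
\begin{gather}
\bar X^{-1}(1/\tau)^{-p}\eqsim\psi(\tau)\eqsim\tau^pX^{-1}(1/\tau)^p,
\label{eqn:psi}\\
\bar X\in B_p\iff\sum_{j\ge1}\nu(2^{-j})<\infty.\label{eqn:Bp}
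\end{gather}
By \eqref{eqn:Mchar} and \eqref{eqn:psi}, we may replace
$(M_{\bar X}\one_E)^p$ by $\psi(M\one_E)$ in \eqref{eqn:class}.

\begin{lemma}\label{lem:BMO}
$\|b\|_{BMO}\lesssim\|b\|_{\Oc^m_p(X)}$.
\end{lemma}

\begin{proof}
Let $\mu$ be a median of $b$ on $Q$, let $I=[\mu-R,\mu]$, and let
$E=Q\cap b^{-1}(I)$. For large $R$ we have $|E|\ge|Q|/4$, so
$M\one_E\ge\frac14$ on $Q$. Thus
$\fint_Q(b-\mu)_+^q\lesssim\|b\|^q_{\Oc^m_p(X)}$. The negative part is handled
in the same way.
\end{proof}

\subsection{Sparse families}

A family $\Sp$ of cubes is \emph{$\eta$-sparse} if there are pairwise disjoint
sets $G_Q\subset Q$, $Q\in\Sp$, with $|G_Q|\ge\eta|Q|$. We use the sparse
bound of \cite{LOR1,IR} in the form given in \cite[Lemma~2.2]{CMT}. If $T$ is
a CZO, $b\in BMO$ and $f\in L^\infty_c$, there are $\eta_n$-sparse families
$\Sp^1,\dots,\Sp^{3^n}$ such that almost everywhere
\begin{equation}\label{eqn:sparsedom}
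|T^m_bf|\lesssim\sum_{i=1}^{3^n}\sum_{Q\in\Sp^i}
\left(\fint_Q|b-b_Q|^m|f|+|b-b_Q|^m\fint_Q|f|\right)\one_Q.
\end{equation}

Given a bounded set $E$ of positive measure and $j\ge1$, let $\Sp_j(E)$ be the
family of maximal dyadic cubes $Q$ with $|E\cap Q|>2^{-j}|Q|$. These cubes are
disjoint, and
\begin{equation}\label{eqn:packing}
\sum_{Q\in\Sp_j(E)}|Q|\le2^j|E|.
\end{equation}
If $i>j$, each cube of $\Sp_j(E)$ lies in a cube of $\Sp_i(E)$. Put
$\Omega_j=\bigcup_{Q\in\Sp_j(E)}3Q$.

\begin{lemma}\label{lem:levels}
We have
\begin{equation}\label{eqn:levels}
\psi(M\one_E)\lesssim\sum_{j\ge1}\psi(2^{-j})\one_{\Omega_j}.
\end{equation}
If $\bar X\in B_p$, then $\int\psi(M\one_E)\lesssim|E|$, and for every
interval $I$,
\begin{multline}\label{eqn:discrete}
\int\dist(b,I)^q\,\psi(M\one_E)\\
\lesssim\|b\|_{BMO}^q|E|
+\sum_{j\ge1}\psi(2^{-j})\sum_{Q\in\Sp_j(E)}\dist(b_Q,I)^q|Q|.
\end{multline}
\end{lemma}

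\begin{proof}
Let $P$ be a cube with $|E\cap P|>4^n2^{-j}|P|$. It meets at most $2^n$ dyadic
cubes with side length in $[\ell(P),2\ell(P))$, and $E$ has density greater
than $2^{-j}$ in one of them. Hence $P\subset\Omega_j$, and so
$\{M\one_E>4^n2^{-j}\}\subset\Omega_j$. Given $x$, take the least $j$ with
$M\one_E(x)>4^n2^{-j}$; then \eqref{eqn:reg} gives \eqref{eqn:levels}. The
other two estimates follow from \eqref{eqn:levels}, \eqref{eqn:packing},
\eqref{eqn:Bp} and the bound
$\fint_{3Q}\dist(b,I)^q\lesssim\dist(b_Q,I)^q+\|b\|^q_{BMO}$.
\end{proof}

The upper bounds all come from the following embedding.

\begin{theorem}\label{thm:sparse}
Let $\bar X\in B_p$. If $b\in\Oc^m_p(X)$ and $\Sp$ is $\eta$-sparse, then
\begin{equation}\label{eqn:embed}
\sum_{Q\in\Sp}\|(b-b_Q)^mf\|^p_{\bar X,Q}|Q|\le\mathsf H^q\|f\|_{L^p}^p
\end{equation}
for all $f\in L^p$, with $\mathsf H\lesssim_\eta\|b\|_{\Oc^m_p(X)}$.
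Conversely, if \eqref{eqn:embed} holds for all $\frac12$-sparse families, then
$\|b\|_{\Oc^m_p(X)}\lesssim\mathsf H$.
\end{theorem}

The least $\mathsf H$ that works for all $\frac12$-sparse families is a
seminorm in $b$. So $\Oc^m_p(X)$ is a linear subspace of $BMO$.

\section{Proofs}\label{section:proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
We may assume that $b$ is not constant and that $\|b\|_{\Oc^m_p(X)}=1$. Then
$\|b\|_{BMO}\lesssim1$ by Lemma~\ref{lem:BMO}. By monotone convergence we may
take $f\in L^\infty_c$. For $k,l\in\Z$ let $I_l=[l,l+1]$ and
$$E_{k,l}=\{x:2^{k-1}<|f(x)|\le2^k,\ l\le b(x)<l+1\}.$$
For a cube $Q$ put $\tau_{k,l}(Q)=|E_{k,l}\cap Q|/|Q|$ and
$d_l(Q)=1+|l-b_Q|$. We claim that
\begin{equation}\label{eqn:cells}
\|(b-b_Q)^mf\|^p_{\bar X,Q}\lesssim
\sum_{k,l}2^{kp}d_l(Q)^q\,\psi(\tau_{k,l}(Q)).
\end{equation}

Fix $Q$ and drop it from the notation. Let $\lambda$ be the norm on the left.
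It is finite, and we may assume it is positive. Set
$t_{k,l}=2^{k+1}d_l^m/\lambda$. Since $|b-b_Q|\le d_l$ on $E_{k,l}$,
\begin{equation}\label{eqn:modular}
1<\fint_Q\bar X\Big(\frac{2|b-b_Q|^m|f|}\lambda\Big)
\le\sum_{k,l}\tau_{k,l}\bar X(t_{k,l}).
\end{equation}
Fix $t_0\in(0,1]$ with $\bar X(t_0)\le\frac14$. The terms with
$t_{k,l}\le t_0$ contribute at most $\frac14$ to this sum. For $t>t_0$ we have
\begin{equation}\label{eqn:Xbar}
\bar X(t)\lesssim t^pL(\max(t,1))^{1-p}\le t^p.
\end{equation}
So the terms with $t_{k,l}>t_0$ and
$\tau_{k,l}\le\theta\,t_{k,l}^{-p-1}d_l^{-2}$ contribute at most
$$C\theta\sum_ld_l^{-2}\sum_{k:\,t_{k,l}>t_0}t_{k,l}^{-1}\le C'\theta,$$
because $t_{k,l}$ is geometric in $k$. Fix $\theta=1/(4C')$. The remaining
terms then contribute at least $\frac12$.

For all $k$ and $l$, the John--Nirenberg inequality gives
$$\tau_{k,l}d_l^4\le\fint_Q(2+|b-b_Q|)^4\lesssim1.$$
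Each remaining term therefore satisfies
$t_{k,l}^{p+1}>\theta\,\tau_{k,l}^{-1}d_l^{-2}\gtrsim\tau_{k,l}^{-1/2}$. Hence
$L(1/\tau_{k,l})\lesssim L(\max(t_{k,l},1))$, and by \eqref{eqn:Xbar},
$\tau_{k,l}\bar X(t_{k,l})\lesssim t_{k,l}^p\psi(\tau_{k,l})$. Thus
\eqref{eqn:modular} yields $1\lesssim\sum t_{k,l}^p\psi(\tau_{k,l})$, which is
\eqref{eqn:cells}.

Now let $Q\in\Sp$. By Chebyshev's inequality, $|b-b_Q|\lesssim_\eta1$ on at
least half of $G_Q$, and there $d_l(Q)\lesssim_\eta1+\dist(b,I_l)$. Also
$\tau_{k,l}(Q)\le M\one_{E_{k,l}}$ on $Q$. Since the sets $G_Q$ are disjoint,
Lemma~\ref{lem:levels} and \eqref{eqn:class} give
$$\sum_{Q\in\Sp}d_l(Q)^q\psi(\tau_{k,l}(Q))|Q|
\lesssim_\eta\int\big(1+\dist(b,I_l)^q\big)\psi(M\one_{E_{k,l}})
\lesssim|E_{k,l}|.$$
Multiply by $2^{kp}$ and sum over $k$ and $l$. Together with
\eqref{eqn:cells}, this proves \eqref{eqn:embed}.

For the converse, take $\Sp=\{Q\}$ and $f=\one_Q$ to get
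$\|b\|_{BMO}\lesssim\mathsf H$. Next let $E\subset b^{-1}(I)$. If
$Q\in\Sp_j(E)$, then $|E\cap Q|\le2^{n-j}|Q|$ by maximality, so for $j>n+1$
the cubes of $\Sp_{j-n-1}(E)$ cover at most half of $Q$. The union of the
$\Sp_j(E)$ over a residue class of $j$ modulo $n+1$ is therefore
$\frac12$-sparse. Moreover, by \eqref{eqn:psi},
$$\|(b-b_Q)^m\one_E\|^p_{\bar X,Q}\gtrsim\dist(b_Q,I)^q\psi(2^{-j}),
\qquad Q\in\Sp_j(E).$$
So \eqref{eqn:embed} bounds the right-hand side of \eqref{eqn:discrete} by a
multiple of $\mathsf H^q|E|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
By Lemma~\ref{lem:BMO}, $b\in BMO$. Integrate \eqref{eqn:sparsedom} against
$gu^{1/p}$, where $g\ge0$ and $\|g\|_{L^{p'}}=1$, and put $h=|f|v^{1/p}$. For
each of the sparse families $\Sp$, H\"older's inequality gives
\begin{align*}
&\sum_{Q\in\Sp}\left(\fint_Q|b-b_Q|^m|f|\right)
\left(\fint_Qgu^{\frac1p}\right)|Q|\\
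&\qquad\le4[u,v]_{A,X}\sum_{Q\in\Sp}
\|(b-b_Q)^mh\|_{\bar X,Q}\|g\|_{\bar A,Q}|Q|\\
&\qquad\lesssim[u,v]_{A,X}
\Big(\sum_{Q\in\Sp}\|(b-b_Q)^mh\|^p_{\bar X,Q}|Q|\Big)^{\frac1p}
\|M_{\bar A}g\|_{L^{p'}}\\
&\qquad\lesssim[u,v]_{A,X}\|b\|^m_{\Oc^m_p(X)}\|f\|_{L^p(v)}.
\end{align*}
The last step uses Theorem~\ref{thm:sparse}. The other half of
\eqref{eqn:sparsedom} contributes at most
$$4[u,v]_{Y,D}\sum_{Q\in\Sp}\|h\|_{\bar D,Q}\|(b-b_Q)^mg\|_{\bar Y,Q}|Q|.$$
We estimate this in the same way, using Theorem~\ref{thm:sparse} with $(p',Y)$
in place of $(p,X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is Theorem~\ref{thm:suff} with $A=Y$ and $D=X$. Conversely,
assume \eqref{eqn:bump}. Let $E$ be as in Theorem~\ref{thm:nec} and put
$V=\one_E+\delta$, where $\delta>0$. First take
$$u=(M_XV)^{-p},\qquad v=V^{-p}.$$
On any cube $Q$ we have $u^{1/p}\le\|V\|_{X,Q}^{-1}$, so
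$[u,v]_{Y,X}\lesssim1$. Also $M_XV\le M_X\one_E+C\delta$. Apply
\eqref{eqn:bump} to $f=\one_E$ and let $\delta\to0$. This gives
\eqref{eqn:test} with $\mathsf C\lesssim\mathsf N$.

Next take
\begin{equation}\label{eqn:second}
u=V^p,\qquad v=(M_YV)^p.
\end{equation}
Again $[u,v]_{Y,X}\lesssim1$. By \eqref{eqn:dual} and duality,
$$\big\|(T^t)^m_b\one_E\,/\,M_YV\big\|_{L^{p'}}
\lesssim\mathsf N\|\one_E/V\|_{L^{p'}}\le\mathsf N|E|^{\frac1{p'}}.$$
Letting $\delta\to0$ gives \eqref{eqn:test} with $(T^t,p',Y)$ in place of
$(T,p,X)$. Two applications of Theorem~\ref{thm:nec} now prove the lower bound
and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Let $E\subset b^{-1}(I)$ and $Q\in\Sp_j(E)$. Since $|E\cap Q|>2^{-j}|Q|$, some
$y\in E\cap Q$ satisfies $|b(y)-b_Q|\le\omega_b(2^{-j})$. Hence
$\dist(b_Q,I)\le\omega_b(2^{-j})$. By \eqref{eqn:discrete} and
\eqref{eqn:packing},
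$$\|b\|^q_{\Oc^m_p(X)}\lesssim\|b\|^q_{BMO}
+\sum_{j\ge1}\nu(2^{-j})\omega_b(2^{-j})^q.$$
This gives the second inequality.

For the first, fix $t$ and $0<\lambda<\omega_b(t)$. By Lemma~\ref{lem:BMO} and
\eqref{eqn:Bp}, we need only consider $\lambda\ge4\|b\|_{BMO}$. After
replacing $b$ by $-b$ if necessary, there is a cube $Q$ with
$|Q\cap\{b>b_Q+\lambda\}|>t|Q|/2$. By Chebyshev's inequality,
$|Q\cap\{b\le b_Q+\lambda/2\}|\ge|Q|/2$. So there are compact intervals
$I_1,I_2$ at distance at least $\lambda/2$, and sets
$E_i\subset Q\cap b^{-1}(I_i)$ with $|E_i|=t|Q|/2$. We have
$\dist(b,I_1)+\dist(b,I_2)\ge\lambda/2$ everywhere, and
$M\one_{E_i}\ge t2^{-kn-1}$ on $2^kQ\setminus2^{k-1}Q$ for $k\ge1$. Adding the
two instances of \eqref{eqn:class}, we get
$$t|Q|\,\|b\|^q_{\Oc^m_p(X)}\gtrsim
\lambda^q\sum_{k\ge1}2^{kn}|Q|\,\psi(t2^{-kn-1})
\gtrsim\lambda^qt|Q|\int_0^t\nu(s)\frac{ds}s.$$
Let $\lambda\to\omega_b(t)$ to finish the proof.
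\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
For $X=X_\ep$ we have
\begin{equation}\label{eqn:nueps}
\nu(t)\eqsim\log(e/t)^{-1-\ep q},\qquad
\int_0^t\nu(s)\frac{ds}s\eqsim\log(e/t)^{-\ep q}.
\end{equation}
For $r\ge1$, we have $b\in\Osc(\exp L^r)$ if and only if
$\omega_b(t)=O(\log(e/t)^{1/r})$, and $\Osc(\exp L)=BMO$. By
Theorem~\ref{thm:compare} and Lemma~\ref{lem:BMO}, the assertions hold with
$\Oc^m_p(X_\ep)$ in place of $\Ad_\ep$. By symmetry they hold for
$\Oc^m_{p'}(Y_\ep)$. Finally, $\Ad_\ep$ is the intersection of these two
classes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:same}]
In the first assertion $X=X_{\delta/(mp')}$ and $Y=Y_{\delta/(mp)}$, so it
follows from the previous proof. If $b\in L^\infty$, then $\omega_b$ is
bounded, and Theorems \ref{thm:compare} and \ref{thm:main} give
\eqref{eqn:bump}.

If $b\notin L^\infty$, then $\omega_b$ is unbounded. Choose $s_k\ge1$ with
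$\omega_b(e^{-s_k})^q\ge4^k$, and define
$$\nu(e^{-s})=\sum_{k\ge1}\frac{2^{-k}}{s_k(1+s/s_k)^2},\qquad s\ge0.$$
Then $L(t)=\nu(1/t)^{1-p'}$ is nondecreasing, $L\ge1$, and
$L(2t^2)\lesssim L(t)$. Hence
$X(t)=\int_0^ts^{p'-1}L(\max(s,1))\,ds$ is a Young function of logarithmic
type. Since $\int_0^1\nu(t)\frac{dt}t=1$, we have $\bar X\in B_p$. But
$$\omega_b(e^{-s_k})^q\int_0^{e^{-s_k}}\nu(t)\frac{dt}t\ge2^{k-1},$$
so $b\notin\Oc^m_p(X)$ by Theorem~\ref{thm:compare}.
\end{proof}

\section{Roots of $BLO$ functions}\label{section:roots}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
We may assume that $\|\phi\|_{BLO}=1$, so that $\|\phi\|_{BMO}\le2$. Let
$b=\phi^\ep$ and $\mu_Q=\essinf_Q\phi$. Almost everywhere on $Q$ we have
$0\le b-\mu_Q^\ep\le(\phi-\mu_Q)^\ep$. Therefore $|b_Q-\mu_Q^\ep|\le1$ and
$\|b\|_{BMO}\le2$.

Let $E\subset b^{-1}(I)$. Since $b\ge0$, we may assume that $I=[s^\ep,c]$ with
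$s\ge0$. Fix $Q\in\Sp_j(E)$. Because $|E\cap Q|>0$, we have $\mu_Q^\ep\le c$.
By the John--Nirenberg inequality,
$|Q\cap\{\phi>\mu_Q+Cj\}|\le2^{-j}|Q|$. Since $\phi\ge s$ on $E$, it follows
that $s\le\mu_Q+Cj$. If $\mu_Q\ge s$, then $\mu_Q^\ep\in I$. Otherwise
$$\dist(\mu_Q^\ep,I)=s^\ep-\mu_Q^\ep\le s^{\ep-1}(s-\mu_Q)
\lesssim s^\ep\min(1,j/s).$$
By \eqref{eqn:discrete}, \eqref{eqn:packing} and \eqref{eqn:nueps}, with
$X=X_\ep$,
$$\frac1{|E|}\int\dist(b,I)^q\psi(M\one_E)\lesssim
1+\sum_{1\le j\le s}\frac1j\Big(\frac js\Big)^{(1-\ep)q}
+\sum_{j>s}\frac1j\Big(\frac sj\Big)^{\ep q}.$$
Since $0<\ep<1$, both sums are bounded uniformly in $s$. Hence
$b\in\Oc^m_p(X_\ep)$. By symmetry $b\in\Oc^m_{p'}(Y_\ep)$, and so
$b\in\Ad_\ep$.

Now let $b_\infty(x)=(\log^+|x|)^\ep$. Since $\log^+|x|\in BMO$, we have
$b_\infty\in\Osc(\exp L^{1/\ep})$ by \cite[Theorem~1.5]{CMT}, which states
that $\phi^\ep$ lies in this class whenever $0\le\phi\in BMO$. Take $I=\{0\}$
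and let $E$ be the unit ball. By \eqref{eqn:nueps},
$$\int\dist(b_\infty,I)^q\psi(M\one_E)\gtrsim
\int_{|x|>e}\frac{dx}{|x|^n\log|x|}=\infty.$$
Thus $b_\infty\notin\Ad_\ep$.

Finally, suppose that $\Ad_\ep=\Osc(\Phi)$. Then
$b_0(x)=(\log^+\frac1{|x|})^\ep$ belongs to $\Osc(\Phi)$, so
$\Phi(\theta b_0)$ is integrable on the unit ball for some $\theta>0$. Since
$b_0\ge t$ on the ball of radius $\exp(-t^{1/\ep})$, we get
$\Phi(\theta t)\lesssim\exp(nt^{1/\ep})$. Hence
$\Osc(\exp L^{1/\ep})\subseteq\Osc(\Phi)=\Ad_\ep$, which contradicts the
previous paragraph.
\end{proof}

\section{Necessary conditions for non-degenerate operators}
\label{section:nec}

Write $\Theta_E=|T^m_b\one_E|^p(M_X\one_E)^{-p}$, and let $\Theta_E=0$ if $E$
is a null set. Hypothesis \eqref{eqn:test} says that
$\int\Theta_E\le\mathsf C^p|E|$.

\begin{proof}[Proof of Theorem \ref{thm:nec}]
We divide the proof into five steps.

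\smallskip
\emph{Step 1: if $b$ is not constant, then $\bar X\in B_p$.} Choose compact
intervals $I_1,I_2$ at distance $2\lambda>0$, and sets
$E_i\subset b^{-1}(I_i)$ of equal positive measure that lie in a common cube
$Q_0$. Let $Q_k=\Gamma^kQ_0$ and $\tau_k=|E_1|/|Q_k|$. The cubes
$\tilde Q_k\subset Q_{k+1}\setminus3Q_k$ are disjoint. At each point of
$\tilde Q_k$ we have $M\one_{E_i}\le\tau_k$ for both values of $i$, and
$\dist(b,I_i)\ge\lambda$ for at least one. By \eqref{eqn:lower},
\eqref{eqn:Mchar} and \eqref{eqn:psi},
$$\Theta_{E_1}+\Theta_{E_2}\gtrsim\lambda^q\psi(\tau_k)
\quad\text{a.e.\ on }\tilde Q_k.$$
Integrating, we find $\lambda^q\sum_k\nu(\tau_k)\lesssim\mathsf C^p$. So
$\bar X\in B_p$ by \eqref{eqn:Bp}. We assume this from now on.

\smallskip
\emph{Step 2: $\|b\|^m_{BMO}\lesssim\mathsf C$.} This is the median method of
\cite{LOR2,Hy}. Since $M_X\one_E\lesssim1$, the hypothesis gives
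$\|T^m_b\one_E\|_{L^p}\lesssim\mathsf C|E|^{1/p}$. Given $Q$, let $\mu$ be a
median of $b$ on $\tilde Q$, and let $E=Q\cap\{\mu<b\le\mu+R\}$. By
Lemma~\ref{lem:nondeg},
$$|T^m_b\one_E|\gtrsim\frac1{|Q|}\int_E(b-\mu)^m
\quad\text{a.e.\ on }\tilde Q\cap\{b\le\mu\},$$
and this set has measure at least $|Q|/2$. Letting $R\to\infty$, we obtain
$\fint_Q(b-\mu)_+^m\lesssim\mathsf C$. The negative part is symmetric.

\smallskip
\emph{Step 3: passing to the cubes $\tilde Q$.} Fix a compact interval $I$ and
$R>0$. Let $g=\min(\dist(b,I),R)$, and put
$$\mathsf K=\sup_E\frac1{|E|}\int g^q\,\psi(M\one_E),$$
where $E$ ranges over the bounded subsets of $b^{-1}(I)$ of positive measure.
By Lemma~\ref{lem:levels}, $\mathsf K\lesssim R^q<\infty$. It is enough to
prove that $\mathsf K\lesssim\mathsf C^p$, uniformly in $I$ and $R$.

Fix such a set $E$ and write $\Sp_j=\Sp_j(E)$. We have
$|g(x)-g(x')|\le|b(x)-b(x')|$, so the John--Nirenberg inequality and Step~2
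give
$$\int_{5\Gamma Q}g^q\lesssim\int_{\tilde Q}g^q+\mathsf C^p|Q|$$
for every cube $Q$. By the Vitali covering lemma, $\Sp_j$ has a subfamily for
which the cubes $\Gamma Q$ are disjoint and the cubes $5\Gamma Q$ cover
$\Omega_j$. Sum over this subfamily and use \eqref{eqn:packing}. With
$\tilde\Omega_j=\bigcup_{Q\in\Sp_j}\tilde Q$, we get
$$\int_{\Omega_j}g^q\lesssim\int_{\tilde\Omega_j}g^q+\mathsf C^p2^j|E|.$$
Hence, by \eqref{eqn:levels} and \eqref{eqn:Bp},
\begin{equation}\label{eqn:reduction}
\int g^q\,\psi(M\one_E)\lesssim\mathsf C^p|E|
+\sum_{j\ge1}\psi(2^{-j})\int_{\tilde\Omega_j}g^q.
\end{equation}

\smallskip
\emph{Step 4: a random subset of $E$.} Fix $J\in\N$ and finite subfamilies
$\mathcal F_j\subset\Sp_j$, $1\le j\le J$. The \emph{blocks of level $j$} are
the cubes in $\mathcal F_j$ together with the complement of their union. They
partition $\R^n$. Keep or discard each block with probability $\frac12$,
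independently for all blocks and all levels. Let $E'$ be the set of points of
$E$ whose blocks are kept at all $J$ levels. The probability space is finite,
and
\begin{equation}\label{eqn:mean}
\E|E'|=2^{-J}|E|.
\end{equation}
We claim that if $\Lambda\ge1$ and $Q\in\mathcal F_j$, then almost everywhere
on $\tilde Q$,
\begin{equation}\label{eqn:key}
2^{-J}\psi(2^{-j})\,g^q\lesssim\Lambda^p\,\E\,\Theta_{E'}
+\Lambda^{-1}g^q\,\E\,\psi(M\one_{E'}).
\end{equation}
The implicit constant does not depend on $\Lambda$ or $J$.

Let $E^+$ and $E^-$ be the sets that we obtain in place of $E'$ if the block
$Q$ of level $j$ is forced to be kept and discarded, respectively. They depend
only on the other choices, and $E^+$ is the disjoint union of $E^-$ and
$E^+\cap Q$. Given the other choices, $E'$ equals each of $E^\pm$ with
probability $\frac12$. Let $s=|E^+\cap Q|/|Q|$. By linearity and
\eqref{eqn:lower}, for almost every $x\in\tilde Q$,
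\begin{equation}\label{eqn:nocancel}
|T^m_b\one_{E^+}(x)|+|T^m_b\one_{E^-}(x)|\ge|T^m_b\one_{E^+\cap Q}(x)|
\gtrsim g(x)^ms.
\end{equation}

Suppose first that $s>0$ and $M\one_{E^+}(x)\le\Lambda s$. By
\eqref{eqn:Mchar} and the concavity of $X^{-1}$,
$$M_X\one_{E^-}(x)\le M_X\one_{E^+}(x)\le\frac\Lambda{X^{-1}(1/s)}.$$
Then \eqref{eqn:nocancel} and \eqref{eqn:psi} give
$\Theta_{E^+}(x)+\Theta_{E^-}(x)\gtrsim\Lambda^{-p}g(x)^q\psi(s)$. If instead
$M\one_{E^+}(x)>\Lambda s$, or if $s=0$, then
$\psi(s)\le\Lambda^{-1}\psi(M\one_{E^+}(x))$ by \eqref{eqn:reg}. In all cases,
$$g^q\psi(s)\lesssim\Lambda^p(\Theta_{E^+}+\Theta_{E^-})
+\Lambda^{-1}g^q\psi(M\one_{E^+})\quad\text{a.e.\ on }\tilde Q.$$
The expectation of the right-hand side is at most twice the right-hand side of
\eqref{eqn:key}.

It remains to bound $\E\,\psi(s)$ from below. For each $i>j$, the cube $Q$
lies in a cube of $\Sp_i$, and hence in a single block of level $i$. The event
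that these $J-j$ blocks are all kept has probability $2^{j-J}$. Conditionally
on this event, each point of $E\cap Q$ belongs to $E^+$ with probability
$2^{1-j}$. So the conditional mean of $s$ is
$$2^{1-j}\frac{|E\cap Q|}{|Q|}>2\cdot4^{-j}.$$
Since $\psi(s)\ge(s-4^{-j})\nu(4^{-j})$ for all $0\le s\le1$, we conclude from
\eqref{eqn:reg} that
$$\E\,\psi(s)\ge2^{j-J}4^{-j}\nu(4^{-j})\gtrsim2^{-J}\psi(2^{-j}).$$
This proves \eqref{eqn:key}.

\smallskip
\emph{Step 5: conclusion.} Let $F_j=\bigcup_{Q\in\mathcal F_j}\tilde Q$. By
\eqref{eqn:reg}, at each point the sum $\sum_{j\le J}\psi(2^{-j})\one_{F_j}$
is at most twice its first nonzero term. So \eqref{eqn:key} holds almost
everywhere on $\R^n$ with this sum in place of $\psi(2^{-j})$. Every
realization of $E'$ is a bounded subset of $b^{-1}(I)$, so both
\eqref{eqn:test} and the definition of $\mathsf K$ apply to it. Integrating,
we obtain
$$2^{-J}\sum_{j=1}^J\psi(2^{-j})\int_{F_j}g^q\lesssim
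\big(\Lambda^p\mathsf C^p+\Lambda^{-1}\mathsf K\big)\,\E|E'|.$$
By \eqref{eqn:mean} the factors $2^{-J}$ cancel. Let each $\mathcal F_j$
increase to $\Sp_j$, and then let $J\to\infty$. Insert the result in
\eqref{eqn:reduction} and take the supremum over $E$. This gives
$$\mathsf K\le C_0\big(\Lambda^p\mathsf C^p+\Lambda^{-1}\mathsf K\big),$$
where $C_0\ge1$ is independent of $\Lambda$, $I$ and $R$. Since $\mathsf K$ is
finite, the choice $\Lambda=2C_0$ yields $\mathsf K\lesssim\mathsf C^p$.
Letting $R\to\infty$ and taking the supremum over $I$, we conclude that
$\|b\|^q_{\Oc^m_p(X)}\lesssim\mathsf C^p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FS}]
The pairs \eqref{eqn:second} have the form $(u,M_Y(u^{1/p})^p)$. So necessity
follows from duality and Theorem~\ref{thm:nec}, as in the proof of
Theorem~\ref{thm:main}.

Conversely, let $b\in\Oc^m_{p'}(Y)$. Then $b\in BMO=\Oc^m_p(X_2)$, by
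Lemma~\ref{lem:BMO} and the proof of Corollary~\ref{cor:log}. By monotone
convergence we may assume that $u$ is bounded. If $v=M_Y(u^{1/p})^p$, then
$v^{-1/p}\le\|u^{1/p}\|_{Y,Q}^{-1}$ on each cube $Q$. Hence
$[u,v]_{Y,X_2}\lesssim1$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
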